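\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Av}{\operatorname{Av}_\lambda}
\newcommand{\Ein}{E_{\rm in}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bX}{\overline{X}}

\begin{document}

\title[Landau damping in $\R^2$ without neutrality]{Nonlinear Landau damping near the Poisson equilibrium: charged perturbations in $\R^2$ and the sharp rate in $\R^3$}
\author{Claude}
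\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Poisson equilibrium of the Vlasov-Poisson system in $\R^2$ is asymptotically stable under small, localized $C^{1,\alpha}$ perturbations, for any $\alpha>0$ and with no condition on the total charge $Q$. To leading order the electric field is an explicit plasma oscillation of size $|Q|/t$. The distribution function scatters after a time-periodic correction of the free flow, and it scatters to free transport if and only if $Q=0$.

In $\R^3$ we find the leading term of the field for the solutions constructed by Ionescu, Pausader, Wang and Widmayer. Under their hypotheses, this gives the optimal decay rate $t^{-2}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Electrons that are displaced from a uniform background of ions oscillate at the plasma frequency. Landau \cite{Lan} predicted that these oscillations die out even in the absence of collisions. In an unconfined plasma long waves are damped very slowly, and they are most strongly excited by perturbations that carry a net charge. This article is about such perturbations.

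We write the electron distribution as $F=\mu(v)+f(t,x,v)$, where $x,v\in\R^d$ and $\mu$ is the Poisson equilibrium,
\[
\mu(v):=c_d\ip{v}^{-d-1},\qquad \widehat\mu(\xi)=e^{-|\xi|}.
\]
In nondimensional variables the Vlasov-Poisson system is
\begin{equation}\label{VP}
(\p_t+v\cdot\nabla_x)f+E\cdot\nabla_v(\mu+f)=0,\qquad E=\nabla\Delta^{-1}\rho,\qquad \rho=\int f\,dv.
\end{equation}
Given the initial datum $f_0$, we set
\[
\rho_0:=\int f_0\,dv,\quad j_0:=\int vf_0\,dv,\quad \Ein:=\nabla\Delta^{-1}\rho_0,\quad Q:=\int\rho_0\,dx,\quad \cE:=\nabla\Delta^{-1}\mu .
\]
Since the kernel of $e^{-t|\nabla|}$ is $t^{-d}\mu(x/t)$, we have $e^{-t|\nabla|}\Ein=\rho_0*[t^{1-d}\cE(\cdot/t)]$. If $d=2$ then
\[
\cE(v)=\frac{v}{2\pi\ip{v}(1+\ip{v})}.
\]

\subsection{Main results}
Ionescu, Pausader, Wang and Widmayer \cite{IPWW} proved the asymptotic stability of $\mu$ for $d=3$, with no condition on $Q$, and remarked that the decay is insufficient for $d=2$. Ionescu and Nguyen \cite{IN} recently treated $d=2$ for $C^3$ data with $Q=0$. Our main theorem removes the neutrality condition and requires barely more than one derivative.

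\begin{theorem}\label{main}
Let $d=2$ and $0<\delta<\alpha\le1/2$. There is $\overline\ep>0$ such that if
\begin{equation}\label{data}
\sup_{x,v}\ \ip{x}^{2+\alpha}\ip{v}^{4+\alpha}\|f_0\|_{C^{1,\alpha}(B_1(x,v))}\le\ep_0\le\overline\ep,
\end{equation}
then \eqref{VP} has a unique global solution with $f\in C^1_{t,x,v}$ and $E\in L^\infty_{\rm loc}([0,\infty);W^{1,\infty}\cap L^3)$. It has the following properties.

(i) The electric field satisfies
\begin{equation}\label{decay}
\big|E(t,x)-\cos(t)\,(e^{-t|\nabla|}\Ein)(x)\big|\lesssim\ep_0(1+t+|x|)^{-2+\delta}.
\end{equation}
In particular $\|E(t)\|_{L^\infty}\lesssim\ep_0\ip{t}^{-1}$, and $\|tE(t,t\,\cdot)-Q\cos(t)\cE\|_{L^\infty}\to0$ as $t\to\infty$.

(ii) Let $\nu\in[\alpha,1]$ be such that $|\rho_0(x)|\lesssim\ep_0\ip{x}^{-2-\nu}$; one can always take $\nu=\alpha$. There is a bounded continuous function $f_\infty$ such that
\begin{equation}\label{scat}
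\big\|f\big(t,x+tv-Q\sin(t)\cE(v),v\big)-f_\infty(x,v)\big\|_{L^\infty_{x,v}}\lesssim\ep_0\ip{t}^{-\nu+\delta}.
\end{equation}

(iii) The function $f(t,x+tv,v)$ converges pointwise as $t\to\infty$ if and only if $Q=0$.
\end{theorem}

In dimension three, \cite[Theorem 1.1]{IPWW} gives $\|E(t)\|_{L^\infty}\lesssim\ep_0\ip{t}^{-2+10^{-4}}$. We remove the loss and identify the leading term, for the same data.

\begin{theorem}\label{main3}
Let $d=3$, and assume that
\[
\sum_{|\beta|\le1}\big\|\ip{v}^{4.5}\p^\beta_{x,v}f_0\big\|_{(L^1_x\cap L^\infty_x)L^\infty_v}\le\ep_0
\]
with $\ep_0$ sufficiently small. Then the global solution constructed in \cite{IPWW} satisfies
\[
\big\|E(t)-\cos(t)\,e^{-t|\nabla|}\Ein\big\|_{L^\infty}\lesssim\ep_0\ip{t}^{-2-1/60}.
\]
In particular $\|E(t)\|_{L^\infty}\lesssim\ep_0\ip{t}^{-2}$, and $\|t^2E(t,t\,\cdot)-Q\cos(t)\cE\|_{L^\infty}\to0$.
\end{theorem}

\begin{remark}
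(1) In both theorems the rate $t^{1-d}$ is attained whenever $Q\ne0$.

(2) The data of \cite{IN} satisfy \eqref{data} with $\alpha=10^{-4}$ and $\nu=1$. For them \eqref{scat} improves the scattering rate from $t^{-1/2-10^{-4}}$ to $t^{-1+\delta}$. Part (iii) shows that neutrality is necessary for scattering to free transport, although it is not needed for damping.

(3) The periodic correction has a simple origin. Along a characteristic we have $\frac{d}{dt}(X-tV)=-tE(t,X)$, which is close to $-Q\cos(t)\cE(V)$ when $d=2$.

(4) The weights in \eqref{data} are just strong enough to make the mass and kinetic energy of $f_0$ finite. We do not know whether one can take $\alpha=0$, or work with $L^1_x$ data in the plane.
\end{remark}

\subsection{Prior works}

\subsubsection{Confined and screened plasmas}
On the torus, nonlinear Landau damping for analytic and Gevrey data is due to Mouhot and Villani \cite{MV}; see also \cite{BMM16,GNR}. On $\R^d$, finitely many derivatives suffice if the interaction is screened. This was proved in \cite{BMM18,HNR1} for $d\ge3$ and in \cite{HNX} for $d=2$.

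\subsubsection{The Coulomb interaction on $\R^d$}
Without screening the Penrose condition degenerates at low frequencies. The resulting plasma oscillations were studied at the linear level in \cite{GS,BMM22,HNR2,IPWW2}. The first nonlinear result is \cite{IPWW}. Nguyen, Wei and Zhang \cite{NWZ} found a shorter proof for neutral data, and the Maxwellian in $\R^3$ is the subject of the recent preprint \cite{Max}. The closest work to ours is \cite{IN}. There neutrality makes the field decay almost like $t^{-2}$, one power faster than in Theorem \ref{main}.

\subsection{Main ideas}
We take three tools from earlier papers. The first is to separate the oscillating part of the field and to integrate it by parts along characteristics \cite{IPWW}. The second is the equation for the field in terms of three velocity moments \cite{NWZ}, also used in \cite{IN}. The third is the change of velocity variable that straightens the characteristics \cite{HNR1}.

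\subsubsection{A critical linearized operator}
We write $E$ as an explicit oscillation of size $1/t$ plus a remainder $E_1$ of size almost $t^{-2}$. The feedback of $E_1$ on the moments is scale invariant, both through the particles disturbed at early times and through those shaken by the oscillation. We therefore cannot afford a logarithmic loss in this term. The required bound is Lemma \ref{operator}. It uses two integrations by parts in time, performed only where a particle is slow compared with its distance to the origin of space-time.

\subsubsection{Derivatives}
Second derivatives of the moments can be estimated using bounds on first derivatives of the flow alone. The top-order term is again of the type covered by Lemma \ref{operator}. We combine this estimate with a Lipschitz estimate for differences, by nonlinear interpolation in the spirit of \cite{Tar,BS}. This gives a closed estimate at the level of $1+\alpha$ derivatives, where the linear response loses no logarithm either.

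\subsubsection{Failure of linear scattering}
By \eqref{scat}, linear scattering with $Q\ne0$ would force $f_\infty\equiv0$. We exclude this by following a very fast particle, whose kinetic energy changes by almost $\pm Q/2$ as it crosses the perturbation.

\subsection{Organization}
Section \ref{setup} reduces the problem to Proposition \ref{mainprop}. Section \ref{prelim} contains bounds on the field and the characteristics. The linearized reaction term is treated in Section \ref{react}, and Proposition \ref{mainprop} is proved in Section \ref{second}. Sections \ref{proof1} and \ref{proof2} contain the proofs of the two theorems.

\section{Dynamics of the field and the main proposition}\label{setup}

Until the end of Section \ref{proof1} we take $d=2$. We translate time, so that \emph{the data are given at $t=1$}. Fix $0<\gamma\le\min(\alpha^2/64,\delta/3)$ and let
\[
R(t,x):=t+|x|,\qquad w(t,x):=t^\gamma R^{-2+\gamma},\qquad D:=\p_t+|\nabla|.
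\]
Implicit constants, and constants or exponents called $C$, depend only on $\alpha$ and $\gamma$. The parameter $\ep\ge\ep_0$ is small.

\subsection{The moments}
Let $E$ be a given curl-free field. Let $F=\mu+f$ solve the Vlasov equation with this field and $f(1)=f_0$; the Poisson equation is not imposed yet. For fixed $(t,x,v)$ let $Z_s=(X_s,V_s)$ be the characteristic
\[
\dot X_s=V_s,\qquad \dot V_s=E(s,X_s),\qquad Z_t=(x,v),
\]
and let $\bX_s:=x-(t-s)v$. We abbreviate $G(s,X_s)$ to $G(X_s)$. Define
\[
W:=\int_1^tE(X_s)\,ds,\qquad \overline W:=\int_1^tE(\bX_s)\,ds,\qquad h:=f+\nabla\mu(v)\cdot\overline W .
\]
Since $F(t,x,v)=F(1,Z_1)$ and $V_1=v-W$,
\begin{equation}\label{h}
\begin{split}
h&=f_0(Z_1)+\mathcal N(v,W)-\nabla\mu(v)\cdot(W-\overline W),\\
\mathcal N(v,W)&:=\mu(v-W)-\mu(v)+\nabla\mu(v)\cdot W .
\end{split}
\end{equation}
Let
\[
M_n:=\int v^{\otimes n}h\,dv,\qquad T:=E\otimes E-\tfrac12|E|^2I,\qquad \bM[f_0,E]:=(M_0,M_1,M_2-T).
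\]
We have $(\p_t+v\cdot\nabla_x)h=-E\cdot\nabla_vf$. Integration by parts in $v$ gives
\begin{equation}\label{moments}
\begin{split}
&M_0=\rho+\int_1^t(t-s)e^{-(t-s)|\nabla|}\dv E(s)\,ds,\\
&\p_tM_0+\dv M_1=0,\qquad \p_tM_1+\dv M_2=\rho E .
\end{split}
\end{equation}
Apply $D^2$ to the first identity and use $\dv T=(\dv E)E$. This gives
\begin{equation}\label{D2rho}
D^2\rho+\dv E=\dv\cD\bM-\dv\big((\rho-\dv E)E\big),
\end{equation}
where $\cD$ is the real multiplier, homogeneous of degree one, defined by
\[
\cD(N_0,N_1,N_2):=\nabla\Delta^{-1}\big[\p_i\p_jN_2^{ij}-2|\nabla|\dv N_1-\Delta N_0\big].
\]

\subsection{The field generated by a source}
For real $\bN=(N_0,N_1,N_2)$, let $E[\bN]$ solve
\begin{equation}\label{fieldeq}
(D^2+1)E=\cD\bN,\qquad E(1)=\Ein,\qquad DE(1)=|\nabla|\Ein-\nabla\Delta^{-1}\dv j_0 .
\end{equation}
The amplitude $a=e^{i(t-1)}(E+iDE)$ satisfies $Da=ie^{i(t-1)}\cD\bN$. Hence
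\begin{equation}\label{split}
E[\bN]=\cos(t-1)a_0+E_1,\qquad a_0:=e^{-t|\nabla|}\Ein,\qquad E_1:=\Re(e^{-i(t-1)}a_1),
\end{equation}
where
\begin{equation}\label{a1}
\begin{split}
a_1(t)&:=e^{-(t-1)|\nabla|}b+i\int_1^te^{i(s-1)}e^{-(t-s)|\nabla|}\cD\bN(s)\,ds,\\
b&:=(1-e^{-|\nabla|})\Ein+i\big(|\nabla|\Ein-\nabla\Delta^{-1}\dv j_0\big).
\end{split}
\end{equation}
The field $E[\bN]$ is curl-free.

\subsection{The norm and the main proposition}
Fix a smooth radial $\varphi$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. At time $t$ let $\Pi_\eta$ be the multiplier with symbol $\varphi(t\xi/\eta)$. Let $\Delta_0:=\Pi_1$ and $\Delta_j:=\Pi_{2^j}-\Pi_{2^{j-1}}$ for $j\ge1$. We define
\[
\|\bN\|:=\sup_{j\ge0}2^{(1+\alpha)j}\|w^{-1}\Delta_j\bN\|_{L^\infty_{t,x}}+\|t^{-3}R^{2+\alpha}\nabla\bN\|_{L^\infty_{t,x}} .
\]
The first part carries the decay and the regularity. The second serves only to make $\nabla E_1$ integrable in $x$.

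\begin{proposition}\label{mainprop}
If $\ep\ge\ep_0$ is small enough and $\|\bN\|\le\ep$, then $\|\bM[f_0,E[\bN]]\|\le C(\ep_0+\ep^2)$.
\end{proposition}

\section{Preliminary estimates}\label{prelim}

\subsection{Bounds on the electric field}
Let $a_*:=Qt^{-1}\cE(x/t)$.

\begin{lemma}\label{a0lem}
For $0\le n\le4$ we have $|\nabla_{t,x}^na_*|\lesssim\ep_0R^{-1-n}$. Moreover
\[
|a_0-a_*|\lesssim\ep_0R^{-1-\alpha},\qquad |\nabla^n_{t,x}(a_0-a_*)|\lesssim\ep_0t^{1-n}R^{-2-\alpha/2}\quad(1\le n\le4).
\]
In particular $|a_0|\lesssim\ep_0R^{-1}$, and $|\nabla^n_{t,x}a_0|\lesssim\ep_0t^{1-n}R^{-2}$ for $1\le n\le 4$.
\end{lemma}

\begin{proof}
The function $t^{-1}\cE(x/t)$ is homogeneous of degree $-1$ in $(t,x)$, and it is smooth on $\{t\ge0\}\setminus\{0\}$. This gives the first bound. If $k$ is one of its derivatives of order $n$, we must estimate $\int[k(x-y)-k(x)]\rho_0(y)\,dy$, where $|\rho_0|\lesssim\ep_0\ip{y}^{-2-\alpha}$. The region $|y|\le R/2$ contributes $O(\ep_0R^{-1-n-\alpha})$, by the mean value theorem. The region $|y|\ge R/2$ contributes at most $C\ep_0R^{-2-\alpha}$ times $R$, $\log(2R)$ or $t^{1-n}$, for $n=0$, $n=1$ or $n\ge2$ respectively.
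\end{proof}

We call a curl-free field $E=\cos(t-1)a_0+E_1$ \emph{admissible} if $E$ and $\nabla E$ are continuous and we can write $E_1=\p_tA_1+E_1'$ with
\begin{equation}\label{adm}
\begin{split}
|E_1|+t|\nabla E_1|+|A_1|+t|\nabla A_1|+t|E_1'|&\le C_0\ep w,\\
|\nabla E_1|+|\nabla A_1|+t|\nabla^2A_1|+t|\nabla E_1'|&\le C_0\ep R^{-2-\gamma}.
\end{split}
\end{equation}
The constant $C_0$ is fixed by the next lemma. Admissible fields form a convex set.

\begin{lemma}\label{fieldlem}
If $\|\bN\|\le\ep$ then $E[\bN]$ is admissible. For $\eta=2^j\ge1$ the field $\cos(t-1)a_0+\Pi_\eta E_1$ is also admissible, and
\begin{equation}\label{moll}
|E_1-\Pi_\eta E_1|\lesssim\ep\eta^{-1-\alpha}w,\qquad \sum_{n\le2}|(t\nabla)^n\Pi_\eta E_1|\lesssim\ep\eta^{1-\alpha}w .
\end{equation}
\end{lemma}

\begin{proof}
Let $k_\ell(x):=\ell(\ell+|x|)^{-3}$. For $\ell\le t$, convolution with $k_\ell$ preserves the weights $R^{-a}$, $0\le a\le3$, up to a constant. Also $k_t*|x|^{-2+\gamma}\lesssim R^{-2+\gamma}$. Let $\ell=2^{-j}t$ and $0\le\tau\le t$. The kernel of $\Delta_je^{-\tau|\nabla|}$ is $O(\ip{\tau/\ell}^{-6}k_\ell)$, and an additional homogeneous multiplier of degree one costs a factor $\ell^{-1}$.

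{\bf Step 1.} We claim that for $g\in\{\bN,a_1\}$,
\begin{equation}\label{LP}
|\Delta_jg|\lesssim\ep2^{-(1+\alpha)j}w,\qquad |\Delta_j\nabla g|\lesssim\ep t^3R^{-2-\alpha}.
\end{equation}
For $\bN$ this follows from the definition of the norm. Consider the integral in \eqref{a1}. For $s\ge t/2$, the operator $\Delta_j$ at time $t$ sees only the pieces $\Delta_{j'}\bN(s)$ with $|j-j'|\le3$, and $\int\ell^{-1}\ip{\tau/\ell}^{-6}d\tau\lesssim1$. For $s\le t/2$, the kernel of $\Delta_je^{-(t-s)|\nabla|}\cD$ is $O(2^{-3j}t^{-1}k_t)$, and we use
\[
|\bN(s,x)|\lesssim\ep t^\gamma|x|^{-2+\gamma},\qquad |\nabla\bN(s,x)|\lesssim\ep t^3R(t,x)^{-2-\alpha}.
\]
The function $b$ is obtained from $\rho_0$ and $j_0$ by H\"ormander-Mikhlin multipliers. By \eqref{data}, at $t=1$ we therefore have
\[
|\Delta_jb|\lesssim\ep_02^{-(1+\alpha)j}\ip{x}^{-2},\qquad |\Delta_j\nabla b|\lesssim\ep_02^{-\alpha j}\ip{x}^{-2-\alpha}.
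\]
The same kernel bounds then apply to $e^{-(t-1)|\nabla|}b$, separately for $t\le2$ and $t\ge2$. This proves \eqref{LP}, and \eqref{moll} follows by summation.

{\bf Step 2.} The first bound in \eqref{LP} gives $|\Delta_j\nabla g|\lesssim\ep t^{-1}2^{-\alpha j}w$. Take the geometric mean with the second bound, giving the latter the weight $\alpha/32$. Since $\gamma\le\alpha^2/64$,
\begin{equation}\label{LP2}
|\Delta_j\nabla g|\lesssim\ep t^{-1+\alpha/4}2^{-\alpha j/2}R^{-2-\gamma}.
\end{equation}
Let $P$ be the multiplier with symbol $\varphi(\xi)$, and let $A_1:=P\Re(ie^{-i(t-1)}a_1)$. The equation for $a_1$ shows that
\[
E_1'=(1-P)E_1+|\nabla|A_1+P\cD\bN .
\]
The operator $P$ retains only the pieces with $2^j\lesssim t$, and $1-P$ only those with $2^j\gtrsim t$. Summing \eqref{LP} over $j$ gives the first line of \eqref{adm}, and summing \eqref{LP2} gives the second. Moreover $E_1$ is Lipschitz in $t$ and $\nabla E_1$ is H\"older in $x$, so $\nabla E_1$ is continuous. Finally,
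\[
\Pi_\eta E_1=\p_t(\Pi_\eta A_1)+\Pi_\eta E_1'-(\p_t\Pi_\eta)A_1,
\]
and the kernels of $\Pi_\eta$ and $t\p_t\Pi_\eta$ are $O(k_{t/\eta})$. So the regularized field is admissible.
\end{proof}

From now on $E$ is an admissible field. By Lemma \ref{a0lem}, $E=\p_tA+E'$ with $A:=\sin(t-1)a_0+A_1$, and
\begin{equation}\label{AE}
\begin{gathered}
|E|+|A|\lesssim\ep R^{-1},\qquad |E'|\lesssim\ep(R^{-2}+t^{-3/2}R^{-1}),\\
|\nabla E|+|\nabla A|+t|\nabla^2A|+t|\nabla E'|\lesssim\ep R^{-2}.
\end{gathered}
\end{equation}

\subsection{Bounds on the characteristics}
For fixed $(t,x,v)$ and $1\le s\le t$ we write
\[
U:=\ip{v},\quad R_s:=s+|X_s|,\quad m_s:=\min_{s\le\sigma\le t}R_\sigma,\quad L_s:=1+\log\frac ts,\quad \beta:=\min\Big(1,\frac{Ut}{R_t}\Big).
\]
Note that $R_t=R(t,x)$ and $m_s\ge s$.

\begin{lemma}\label{geom}
Let $1\le\tau\le s\le t$ and $m:=\min_{[\tau,s]}R_\sigma$. Then
\begin{equation}\label{g1}
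|V_s-V_\tau|\lesssim\ep/m,\qquad U(s-\tau)\lesssim R_s+R_\tau,\qquad 1/m_s\lesssim\beta/s .
\end{equation}
For $a>1$,
\begin{equation}\label{g2}
\int_\tau^sUR_\sigma^{-a}d\sigma\lesssim m^{1-a}\lesssim\min(R_\tau^{1-a},R_s^{1-a})+\int_\tau^sUR_\sigma^{-a}d\sigma .
\end{equation}
For $0\le a<1$,
\begin{equation}\label{g3}
\int_1^tR_\sigma^{-a}d\sigma\lesssim t(R_t+Ut)^{-a}.
\end{equation}
\end{lemma}

\begin{proof}
Assume first that $|V_\sigma-v|\le1$ on $[\tau,t]$. Then $|\dot R_\sigma|\lesssim U$, and the second bound in \eqref{g1} holds; consider $|v|\ge2$ and $|v|\le2$ separately. If the minimum $m$ is attained at $\sigma_*$, it follows that $R_\sigma\approx m+U|\sigma-\sigma_*|$ on $[\tau,s]$. This gives \eqref{g2} and \eqref{g3}. The third bound in \eqref{g1} holds because $R_\sigma\approx R_t$ for all $\sigma$ when $Ut\ll R_t$. Finally, by \eqref{AE} and \eqref{g2},
\[
|V_s-V_\tau|=\Big|\big[A(X_\sigma)\big]_\tau^s+\int_\tau^s(E'-V_\sigma\cdot\nabla A)(X_\sigma)\,d\sigma\Big|\lesssim\ep/m .
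\]
A continuity argument removes the initial assumption.
\end{proof}

For any $C^1$ function $J$, the same integration by parts gives
\begin{equation}\label{IBP0}
\int_\tau^s\nabla E(X_\sigma)J\,d\sigma=\big[\nabla A\,J\big]_\tau^s+\int_\tau^s\big\{(\nabla E'-V_\sigma\cdot\nabla^2A)J-\nabla A\,\dot J\big\}d\sigma .
\end{equation}
By \eqref{AE} and \eqref{g2}, therefore,
\begin{equation}\label{IBP}
\Big|\int_\tau^s\nabla E(X_\sigma)J\,d\sigma\Big|\lesssim\frac{\ep}{\tau m_\tau}\sup_{[\tau,s]}\big(|J(\sigma)|+\sigma|\dot J(\sigma)|\big).
\end{equation}

\begin{lemma}\label{jacobi}
(i) Let $J$ be the matrix solution of $\ddot J=\nabla E(X_\tau)J$ on $[1,s]$ with $J(s)=0$ and $\dot J(s)=I$. Then
\[
|J(\tau)+(s-\tau)I|\lesssim\ep\beta(s-\tau)/\tau,\qquad |J(\tau)|\le2(s-\tau),\qquad |\dot J(\tau)|\le2s/\tau .
\]
(ii) Let $\ddot J=\nabla E(X_s)J+g$ on $[1,t]$, with $J(t)=\dot J(t)=0$ and $|\int_s^tg|\lesssim\ep L_s^C/m_s$. Then, with a larger exponent $C$,
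\begin{equation}\label{classS}
|\dot J(s)|\lesssim\ep L_s^C/m_s,\qquad |J(s)|\lesssim\ep L_s^C\int_s^t\frac{d\sigma}{m_\sigma}\lesssim\ep\beta L_s^{C+1}.
\end{equation}
\end{lemma}

\begin{proof}
(i) As long as the last two bounds hold, \eqref{IBP} and \eqref{g1} give $|\dot J(\tau)-I|\lesssim\ep\beta s/\tau^2$. Integration gives the first bound, and the last two are improved.

(ii) Let $n$ be the exponent in the hypothesis, and let $B:=\sup_s L_s^{-n-1}(|J(s)|+s|\dot J(s)|)$. By \eqref{IBP},
\[
|\dot J(s)|\lesssim\ep L_s^n/m_s+\ep BL_s^{n+1}/(sm_s).
\]
Since $m_s\ge s$, integration gives $B\lesssim\ep+\ep B$. Hence $B\lesssim\ep$, and \eqref{classS} follows.
\end{proof}

Fix a unit vector $e$ and let $\Gamma:=e\cdot(t\nabla_x+\nabla_v)$. Then $\Gamma\bX_s=se$. Define
\[
J_0:=X_s-\bX_s,\qquad J_1:=\Gamma X_s-se .
\]
The function $J_0$ satisfies \eqref{classS} by \eqref{g1}. The function $J_1$ is of the type in Lemma \ref{jacobi}(ii), with $g=s\,\p_eE(X_s)$. Indeed, \eqref{IBP0} with $J=\sigma e$ gives $|\int_s^tg|\lesssim\ep/m_s$.

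Let $J_2$ be the function in Lemma \ref{jacobi}(ii) with
\[
g=\cos(s-1)c(s),\qquad c(s):=\nabla^2a_0(X_s)[\Gamma X_s,\Gamma X_s].
\]
We have $|c|\lesssim\ep L_s^CsR_s^{-2}$ and $|\dot c|\lesssim\ep L_s^CUR_s^{-2}$. One integration by parts shows that $g$ satisfies the hypothesis of the lemma. Thus \emph{$J_0$, $J_1$ and $J_2$ all satisfy \eqref{classS}}. So does $e\cdot\nabla_xX_s-e$, by \eqref{IBP} with $J=e$.

\subsection{Velocity averages}
For $s<t$ define $\widetilde v:=(x-X_s)/(t-s)$. By \eqref{g1} and Lemma \ref{jacobi}(i),
\begin{equation}\label{vtilde}
|\widetilde v-v|+|\nabla_v\widetilde v-I|\lesssim\ep\beta/s .
\end{equation}
So $v\mapsto\widetilde v$ is a diffeomorphism of $\R^2$. For dyadic $\lambda\ge1$ let $\Av\Phi:=\lambda^{-2}\int_{\lambda\le U<2\lambda}\Phi\,dv$. Then $\int U^{-2}\Phi\,dv\approx\sum_\lambda\Av\Phi$ for $\Phi\ge0$.

\begin{lemma}\label{averages}
We have
\begin{equation}\label{av}
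\Av R_s^{-a}\lesssim\begin{cases}(R_t+\lambda(t-s))^{-a},&0<a<2,\\ s^{2-a}(R_t+\lambda(t-s))^{-2},&a>2.\end{cases}
\end{equation}
Moreover, for $0<\kappa<1$,
\begin{equation}\label{av2}
\int U^{-2-\alpha}R_1^{-2-\alpha}dv\lesssim t^\alpha R_t^{-2-\alpha}\le R_t^{-2},\qquad \int U^{-3}m_1^{-2+\kappa}dv\lesssim R_t^{-2+\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
If $\lambda(t-s)\ll R_t$ then $R_s\approx R_t$, and \eqref{av} is clear. Otherwise we change variables to $z=X_s$. This bounds the left-hand side by a constant times the mean of $(s+|z|)^{-a}$ over $|z|\lesssim\lambda(t-s)$, which gives \eqref{av}.

For the first bound in \eqref{av2}, use $R_1\approx R_t$ when $U\ll R_t/t$, and use \eqref{av} for the other velocities. By \eqref{g2} and \eqref{av}, the second integral is bounded by a constant times
\[
R_t^{-2+\kappa}+\int_1^ts^{\kappa-1}\sum_\lambda(R_t+\lambda(t-s))^{-2}ds\lesssim R_t^{-2+\kappa}+t^\kappa R_t^{-2}\log(2R_t/t)\lesssim R_t^{-2+\kappa}.\qedhere
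\]
\end{proof}

By \eqref{g3}, which also holds on straight lines, $|W|+|\overline W|\lesssim tU^{-3/4}$. Thus
\begin{equation}\label{hdecay}
|h|\lesssim tU^{-4-\alpha},\qquad |f|\lesssim U^{-4}.
\end{equation}
For the same reason the derivatives of $h$ used below are $O(U^{-4-\alpha})$, locally uniformly in $t$. This justifies \eqref{moments} and differentiation under the integral sign.

\section{Bounds on the linearized reaction term}\label{react}

In this section and the next, the datum $f_0$ of $F$ may be any function that satisfies \eqref{data} up to a constant factor. The amplitude $a_0$ is kept fixed. Define
\begin{align*}
\cK_s&:=\frac\beta s+\frac1{Um_1}+s\Omega,\\
\Omega&:=R_1^{-2-\gamma}+\frac{t-1}{t}UR_1^{-3}+\int_1^t\Big\{\frac U\tau R_\tau^{-2-\gamma}+R_\tau^{-2}\min\Big(1,\frac U{R_\tau}\Big)^2\Big\}d\tau .
\end{align*}

\begin{lemma}\label{kernel}
For $1\le s\le t$ we have $|(\nabla_vF)(s,Z_s)-\nabla\mu(v)|\lesssim\ep U^{-4}\cK_s$.
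\end{lemma}

\begin{proof}
With $J$ as in Lemma \ref{jacobi}(i),
\begin{equation}\label{dvF}
(\nabla_vF)(s,Z_s)=\nabla_xf_0(Z_1)J(1)+\big[\nabla_vf_0(Z_1)+\nabla\mu(V_1)\big]\dot J(1).
\end{equation}
The terms containing $f_0$ are $O(\ep sU^{-4-\alpha}R_1^{-2-\alpha})$. Also $|\nabla\mu(V_1)-\nabla\mu(v)|\lesssim\ep U^{-5}/m_1$. It remains to prove that
\begin{equation}\label{k2}
|I-\dot J(1)|=\Big|\int_1^s\nabla E(X_\tau)J\,d\tau\Big|\lesssim\ep(\beta/s+s\Omega).
\end{equation}

By \eqref{adm} and Lemma \ref{a0lem}, the field $E-\cos(t-1)a_*$ has the form $\p_t\widetilde A+\widetilde E'$, where $\widetilde A=\sin(t-1)(a_0-a_*)+A_1$ and
\[
|\nabla\widetilde A|+t|\nabla^2\widetilde A|+t|\nabla\widetilde E'|\lesssim\ep R^{-2-\gamma}.
\]
We use \eqref{IBP0} for this field, with $J(s)=0$, $|J|\le2s$ and $|\dot J|\le2s/\tau$. Its contribution to \eqref{k2} is $O(\ep s\Omega)$.

For the field $\cos(t-1)a_*$, let $\chi$ be a smooth function of $(\tau^2+|X_\tau|^2)^{1/2}/U$, which vanishes when this ratio is at most $1$ and equals $1$ when it is at least $2$. The part with the factor $1-\chi$ is supported where $R_\tau\lesssim U$. It is $O(\ep s\Omega)$ by direct integration. For the other part let $c:=\chi\nabla a_*(X_\tau)J$. Since $c(s)=0$, two integrations by parts give
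\[
\int_1^s\cos(\tau-1)c\,d\tau=\big[\cos(\tau-1)\dot c\big]_1^s-\int_1^s\cos(\tau-1)\ddot c\,d\tau .
\]
We have $|\ddot X_\tau|\lesssim R_\tau^{-1}$ and $|\ddot J|\lesssim sR_\tau^{-2}$, and the derivatives of $\chi$ are supported where $R_\tau\approx U$. Hence
\[
|\ddot c|\lesssim\ep s\,\mathbf 1_{\{R_\tau\gtrsim U\}}\big(U^2R_\tau^{-4}+U\tau^{-1}R_\tau^{-3}\big),
\]
and the integral of $|\ddot c|$ is $O(\ep s\Omega)$. The boundary terms satisfy
\[
|\dot c(s)|\lesssim\ep R_s^{-2},\qquad |\dot c(1)|\lesssim\ep\big((s-1)UR_1^{-3}+R_1^{-2}+|I-\dot J(1)|\big).
\]
The last term is absorbed in the left-hand side of \eqref{k2}. Finally, $s-1\le s(t-1)/t$, and by \eqref{g1} and \eqref{g2},
\[
R_s^{-2}+R_1^{-2}\lesssim R_s^{-2}+\int_1^sUR_\tau^{-3}d\tau\lesssim\beta/s+s\Omega.\qedhere
\]
\end{proof}

The next lemma is the key estimate. It loses no logarithm.

\begin{lemma}\label{operator}
Fix $(t,x)$. Assume that $|G|\le w$, and that $\Psi_0(v)$ and $\Psi(s,v)$ satisfy
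\[
|\Psi_0|+|\nabla\Psi_0|\lesssim U^{-2},\qquad |\Psi-\Psi_0|\lesssim\ep U^{-2}L_s^C\cK_s .
\]
Then
\[
\Big|\int_1^t\!\!\int\big[\Psi(s,v)G(X_s)-\Psi_0(v)G(\bX_s)\big]dv\,ds\Big|\lesssim\ep w(t,x).
\]
\end{lemma}

\begin{proof}
Since $X_s=x-(t-s)\widetilde v$, the integral equals
\begin{equation}\label{straight}
\int_1^t\!\!\int\big[\Psi(s,v)-\Psi_0(\widetilde v)\det\nabla_v\widetilde v\big]G(X_s)\,dv\,ds .
\end{equation}
By \eqref{vtilde} it suffices to prove that
\[
\int_1^t\!\!\int U^{-2}\cK_s\,L_s^Cs^\gamma R_s^{-2+\gamma}\,dv\,ds\lesssim t^\gamma R_t^{-2+\gamma}.
\]
We consider the three terms of $\cK_s$ in turn. For the second and third we use $L_s^Cs^\gamma\lesssim t^\gamma$.

{\bf The term $\beta/s$.} By \eqref{av},
\[
\int U^{-2}\beta R_s^{-2+\gamma}dv\lesssim\sum_\lambda\min\Big(1,\frac{\lambda t}{R_t}\Big)(R_t+\lambda(t-s))^{-2+\gamma}\lesssim R_t^{-2+\gamma}\log\frac{2t}{t-s}.
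\]
It remains to note that $\int_1^ts^{\gamma-1}L_s^C\log\frac{2t}{t-s}\,ds\lesssim t^\gamma$.

{\bf The term $1/(Um_1)$.} We integrate first in $s$, using \eqref{g2}. The result is at most $Ct^\gamma\int U^{-4}m_1^{-2+\gamma}dv$, and \eqref{av2} applies.

{\bf The term $s\Omega$.} We claim that
\begin{equation}\label{Omega}
\Av\Omega\lesssim\frac{\lambda}{R_t(R_t+\lambda t)}.
\end{equation}
For the first two terms of $\Omega$ this follows from \eqref{av}, since
\[
R_t+\lambda t\le\min\Big(2\lambda,\frac t{t-1}\Big)\big(R_t+\lambda(t-1)\big).
\]
In the integral we bound $\min(1,U/R_\tau)^2$ by both $(U/R_\tau)^{1/2}$ and $(U/R_\tau)^{3/2}$. By \eqref{av}, the average of the integrand is then at most $C\lambda\vartheta(\tau)(R_t+\lambda(t-\tau))^{-2}$, where
\[
\vartheta(\tau):=\tau^{-1-\gamma}+\min\big(\lambda^{-1/2}\tau^{-1/2},\lambda^{1/2}\tau^{-3/2}\big).
\]
For $\tau\le t/2$ we use $\int\vartheta\lesssim1$. For $\tau\ge t/2$ we use $\vartheta\lesssim1/t$ and
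\[
\int_0^t(R_t+\lambda\sigma)^{-2}d\sigma=\frac{t}{R_t(R_t+\lambda t)}.
\]
This proves \eqref{Omega}. Since $s\le R_s$, \eqref{g3} now bounds the contribution of $s\Omega$ by a constant times
\[
t^{1+\gamma}\sum_\lambda(R_t+\lambda t)^{-1+\gamma}\Av\Omega\lesssim\frac{t^\gamma}{R_t}\sum_\lambda\frac{\lambda t}{(R_t+\lambda t)^{2-\gamma}}\lesssim t^\gamma R_t^{-2+\gamma}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lip}
(i) If $E$ and $E+G$ are admissible and $|G|\le Bw$, then
\[
|\bM[f_0,E+G]-\bM[f_0,E]|\lesssim\ep Bw .
\]
(ii) We have $|\nabla\bM[f_0,E]|\lesssim(\ep_0+\ep^2)t^3R^{-2-\alpha}$.
\end{lemma}

\begin{proof}
Both bounds are immediate for $T$, by \eqref{AE}. Let $p(v)$ be a monomial of degree at most two, and define
\[
\mathcal L_E[G]:=-\int_1^t\!\!\int p(v)\big[(\nabla_vF)(s,Z_s)\cdot G(X_s)-\nabla\mu(v)\cdot G(\bX_s)\big]dv\,ds .
\]
(i) By Duhamel's formula, the derivative in $\theta$ of the moment $\int ph\,dv$ for the field $E+\theta G$ is $\mathcal L_{E+\theta G}[G]$. These fields are admissible for $0\le\theta\le1$, so Lemmas \ref{kernel} and \ref{operator} apply.

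(ii) By translation invariance,
\[
\p_{x^i}\int ph\,dv=\int p(v)(\p_{x^i}f_0)(Z_1)\,dv+\mathcal L_E[\p_iE].
\]
The first term is $O(\ep_0t^\alpha R_t^{-2-\alpha})$, by \eqref{av2}. For the second we do not integrate by parts. With $J$ as in Lemma \ref{jacobi}(i), \eqref{AE} and \eqref{g3} give
\[
|V_s-v|+|\dot J-I|\lesssim\ep t\int_1^tR_\sigma^{-3/4}d\sigma\lesssim\ep t^2R_t^{-3/4}.
\]
By \eqref{dvF}, the bracket in \eqref{straight}, with $\Psi=p\nabla_vF$ and $\Psi_0=p\nabla\mu$, is therefore at most
\[
C\ep\big(t^2R_t^{-3/4}U^{-2}+tU^{-2-\alpha}R_1^{-2-\alpha}\big).
\]
We have $|\nabla E|\lesssim\ep R^{-2}$, and $\int_1^t\!\int U^{-2}R_s^{-15/8}dv\,ds\lesssim tR_t^{-7/4}$ by \eqref{av}. Using also \eqref{av2}, we find
\[
|\mathcal L_E[\p_iE]|\lesssim\ep^2\big(t^3R_t^{-5/2}+t^{2+\alpha}R_t^{-2-\alpha}\big).
\]
This suffices, since $\alpha\le1/2$.
\end{proof}

\section{The contribution of the plasma oscillation}\label{second}

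We now estimate the moments and their second derivatives. The oscillation $\cos(t-1)a_0$ enters through the integrals
\[
I_n:=\int_1^t\cos(s-1)c_n(s)\,ds,\qquad n=0,1,2,
\]
where
\begin{align*}
c_0&:=a_0(X_s)-a_0(\bX_s),\\
c_1&:=s[\p_ea_0(X_s)-\p_ea_0(\bX_s)]+\nabla a_0(X_s)J_1,\\
c_2&:=s^2[\p_e^2a_0(X_s)-\p^2_ea_0(\bX_s)]+\nabla^2a_0(X_s)[J_1,2se+J_1]+\nabla a_0(X_s)J_2 .
\end{align*}

\begin{lemma}\label{osc}
We have $\int U^{-2}|I_n|\,dv\lesssim\ep^2w(t,x)$ for $n=0,1,2$.
\end{lemma}

\begin{proof}
Since $c_n(t)=0$, we have $I_n=-\int_1^t\sin(s-1)\dot c_n\,ds$. By the mean value theorem, $c_n$ is a superposition of terms $s^j\nabla^ia_0(\bX_s+\theta J_0)$, with $j+1\le i\le3$ and $0\le\theta\le1$, multiplied by one or two of the functions $J_0,J_1,J_2$. Since $|J_0|\lesssim L_s$, we have $R(s,\bX_s+\theta J_0)\gtrsim R_s/L_s$. Lemma \ref{a0lem} and \eqref{classS} give
\[
|\dot c_n|\lesssim\ep^2L_1^C\,s^{-1}R_s^{-2}\Big(1+U\int_s^t\frac{d\sigma}{m_\sigma}\Big).
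\]
By \eqref{g2} with $a=2$, and then \eqref{g1},
\[
U\int_s^t\frac{d\sigma}{m_\sigma}\lesssim\frac{U(t-s)}{R_t}+\int_s^t\frac{U^2(\sigma-s)}{R_\sigma^2}d\sigma\lesssim1+\frac{R_s}{R_t}+\int_s^t\frac{U^2(\sigma-s)}{R_\sigma^2}d\sigma .
\]
Since $\max(R_s,R_\sigma)\gtrsim\sigma+U(\sigma-s)$,
\[
\frac{U^2(\sigma-s)}{sR_s^2R_\sigma^2}\lesssim\frac{U}{s(\sigma+U(\sigma-s))}\big(R_s^{-2}+R_\sigma^{-2}\big).
\]
The integral of the fraction on the right over $\sigma\in[s,t]$ is $O(s^{-1}\log(2Ut))$. Its integral over $s\in[1,\sigma]$ is $O(\sigma^{-1}\log(2Ut))$. Therefore
\[
|I_n|\lesssim\ep^2\big(1+\log(Ut)\big)^C\int_1^ts^{-1}\big(R_s^{-2}+R_t^{-1}R_s^{-1}\big)ds .
\]
By \eqref{av}, the average $\Av$ of the last bracket is at most $CR_t^{-1+\gamma/2}(R_t+\lambda(t-s))^{-1}$. We sum over $\lambda$ and integrate in $s$. The result is $O(\ep^2R_t^{-2+\gamma/2}\log^C(2R_t))$, which is $O(\ep^2w)$.
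\end{proof}

\begin{lemma}\label{C2}
(i) We have $|\bM[f_0,E]|\lesssim(\ep_0+\ep^2)w$.

(ii) Assume in addition that $f_0$ and $E_1$ are $C^2$ in the space variables, with
\[
|\nabla^2_{x,v}f_0|\le B_0\ip{x}^{-2-\alpha}\ip{v}^{-4-\alpha},\qquad \sum_{n\le2}|(t\nabla)^nE_1|\le B_1w .
\]
Then $|(t\nabla)^2\bM[f_0,E]|\lesssim(\ep_0+B_0+\ep^2+\ep B_1)w$.
\end{lemma}

\begin{proof}
The bounds for $T$ follow from Lemma \ref{a0lem} and \eqref{AE}. Let $p$ be a monomial of degree at most two. We use \eqref{h}.

(i) We have $|pf_0(Z_1)|\lesssim\ep_0U^{-2-\alpha}R_1^{-2-\alpha}$ and $|p\mathcal N|\lesssim U^{-3}|W|^2\lesssim\ep^2U^{-3}m_1^{-2}$. These terms are covered by \eqref{av2}. Moreover
\[
W-\overline W=I_0+I_0',\qquad I_0':=\int_1^t[E_1(X_s)-E_1(\bX_s)]\,ds .
\]
We apply Lemma \ref{osc} to $I_0$. We apply Lemma \ref{operator}, with $\Psi=\Psi_0=p\nabla\mu$, to $I_0'$.

(ii) We have $(t\p_e)^2\int ph\,dv=\int\Gamma^2(ph)\,dv$, and it suffices to estimate these directional derivatives. Differentiating the characteristic equation twice shows that $\Gamma^2X_s=J_2+J_2'$, where
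\[
\ddot J_2'=\nabla E(X_s)J_2'+g',\qquad g':=\nabla^2E_1(X_s)[\Gamma X_s,\Gamma X_s],\qquad J_2'(t)=\dot J_2'(t)=0 .
\]
Second derivatives of the flow enter $\Gamma^2(ph)$ only through $p\,(\nabla_{x,v}F)(1,Z_1)\cdot\Gamma^2Z_1$. Along the characteristic we have $\frac d{ds}\nabla_vF=-\nabla_xF$ and $\frac d{ds}\nabla_xF=-\nabla E\,\nabla_vF$. So the derivative of $\nabla_xF\cdot J_2'+\nabla_vF\cdot\dot J_2'$ is $\nabla_vF\cdot g'$. The total contribution of $J_2'$ to $\Gamma^2(ph)$ is therefore
\begin{equation}\label{top}
-p(v)\int_1^t(\nabla_vF)(s,Z_s)\cdot\nabla^2E_1(X_s)[se+J_1,se+J_1]\,ds .
\end{equation}

We compute the remaining terms from \eqref{h}, with $J_2$ in place of $\Gamma^2X_s$. Then $W$, $\Gamma W$ and $\Gamma^2W$ become $-\dot J_0(1)$, $-\dot J_1(1)$ and $-\dot J_2(1)$. By \eqref{classS} these are $O(\ep L_1^C/m_1)$. Since $\mathcal N$ vanishes to second order at $W=0$, the first two terms of \eqref{h} contribute at most a constant times
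\[
L_1^C\big[(\ep_0+B_0)U^{-2-\alpha}R_1^{-2-\alpha}+\ep^2U^{-3}m_1^{-2}\big].
\]
By \eqref{av2} with $\kappa=\gamma/2$, the integral of this expression is $O((\ep_0+B_0+\ep^2)w)$.

The last term of \eqref{h} contributes $-\sum_{n=0}^2\binom2n\p_e^{2-n}(p\nabla\mu)\cdot(I_n+I_n')$, where $I_0'$ is as above and
\begin{align*}
I_1'&:=\int_1^t\big[\nabla E_1(X_s)(se+J_1)-s\p_eE_1(\bX_s)\big]ds,\\
I_2'&:=\int_1^t\big[\nabla E_1(X_s)J_2-s^2\p_e^2E_1(\bX_s)\big]ds .
\end{align*}
The terms $I_n$ are covered by Lemma \ref{osc}. For the others we use Lemma \ref{operator}, noting that $(|J_1|+|J_2|)/s\lesssim\ep L_s^C\cK_s$.
\begin{itemize}
\item For $I_0'$ we take $G=E_1$, and for $I_1'$ we take $G=s\nabla E_1$.
\item For the first term of $I_2'$ we take $G=s\nabla E_1$ and $\Psi_0=0$.
\item We combine the second term of $I_2'$ with \eqref{top}, and take $G=s^2\nabla^2E_1$ and
\[
\Psi=p\,(\nabla_vF)(s,Z_s)\otimes(e+J_1/s)^{\otimes2},\qquad \Psi_0=p\,\nabla\mu\otimes e^{\otimes2}.
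\]
The hypothesis on $\Psi-\Psi_0$ holds by Lemma \ref{kernel}.
\end{itemize}
Each of these contributions is $O(\ep B_1w)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mainprop}]
Let $E=E[\bN]$ and $\bM=\bM[f_0,E]$. The bound on $\nabla\bM$ is Lemma \ref{lip}(ii), and the bound on $\Delta_0\bM$ follows from Lemma \ref{C2}(i).

Let $j\ge1$ and $\eta=2^j$. Define $E^\eta:=\cos(t-1)a_0+\Pi_\eta E_1$. Let $f_0^\eta$ be the convolution of $f_0$ with an even, compactly supported mollifier at scale $1/\eta$. By \eqref{data},
\[
\eta^{1+\alpha}|f_0-f_0^\eta|+\eta^{\alpha-1}|\nabla^2f_0^\eta|\lesssim\ep_0\ip{x}^{-2-\alpha}\ip{v}^{-4-\alpha}.
\]
Changing the datum affects only the first term of \eqref{h}. So \eqref{av2}, Lemma \ref{lip}(i) and \eqref{moll} give
\[
|\bM-\bM[f_0^\eta,E^\eta]|\lesssim(\ep_0+\ep^2)\eta^{-1-\alpha}w .
\]
On the other hand, Lemma \ref{C2}(ii) and \eqref{moll} give
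\[
|(t\nabla)^2\bM[f_0^\eta,E^\eta]|\lesssim(\ep_0+\ep^2)\eta^{1-\alpha}w .
\]
The operator $\Delta_j$ has a kernel $O(k_{t/\eta})$. It is also the composition of $\eta^{-2}t^2\Delta$ with an operator that has such a kernel. Hence $|\Delta_j\bM|\lesssim(\ep_0+\ep^2)2^{-(1+\alpha)j}w$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof1}

\subsection{Existence, uniqueness and decay}
Let $\ep=2C\ep_0$, with $C\ge1$ as in Proposition \ref{mainprop}. For small $\ep_0$, the map $\bN\mapsto\bM[f_0,E[\bN]]$ sends the ball $\mathcal B=\{\|\bN\|\le\ep\}$ into itself. This ball is convex, and it is compact and metrizable for the weak topology of $L^2_{\rm loc}([1,\infty);L^2)$.

The map is continuous in this topology. Indeed, if $\bN_k\rightharpoonup\bN$ then $E[\bN_k]\to E[\bN]$ in distributions. The convergence is locally uniform, because the fields are uniformly Lipschitz in $(t,x)$. So the characteristics converge, and the moments converge pointwise by \eqref{hdecay}. They are dominated by $Cw$, so they also converge weakly. The Schauder-Tychonoff theorem gives a fixed point $\bN=\bM$.

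We check the Poisson equation for the corresponding pair $(f,E)$. Let $r:=\rho-\dv E$, which belongs to $L^\infty_{\rm loc}L^2_x$ by \eqref{moments}. By \eqref{D2rho} and \eqref{fieldeq}, $D^2r=-\dv(rE)$. By \eqref{moments} and \eqref{fieldeq}, $r(1)=Dr(1)=0$. Thus
\[
r(t)=-\int_1^t(t-s)e^{-(t-s)|\nabla|}\dv(rE)(s)\,ds,\qquad \|r(t)\|_{L^2}\lesssim\int_1^t\|r(s)\|_{L^2}\,ds,
\]
and $r=0$. Since $E$ and $\nabla E$ are continuous, $f$ is a $C^1$ solution of \eqref{VP}.

For uniqueness, let $(f^1,E^1)$ and $(f^2,E^2)$ be two solutions in the stated class. On bounded time intervals, the method of characteristics gives $|f^i|+|\nabla_vF^i|\lesssim\ip{v}^{-4}$. The difference $g=f^1-f^2$ satisfies
\begin{gather*}
(\p_t+v\cdot\nabla_x+E^1\cdot\nabla_v)g=-(E^1-E^2)\cdot\nabla_vF^2,\\
\p_t(E^1-E^2)=-\nabla\Delta^{-1}\dv\int vg\,dv .
\end{gather*}
Gr\"onwall's inequality for $\|\ip{v}^3g\|_{L^3_{x,v}}+\|E^1-E^2\|_{L^3}$ shows that the two solutions coincide.

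Finally, by \eqref{split} and \eqref{a1},
\[
E-\cos(t-1)e^{-(t-1)|\nabla|}\Ein=E_1-\cos(t-1)e^{-(t-1)|\nabla|}\Re b .
\]
The right-hand side is $O(\ep w)$, by Lemma \ref{fieldlem} and its proof. This is \eqref{decay}. The rest of (i) follows from Lemma \ref{a0lem}.

\subsection{Modified scattering}
Define
\[
G(t,\xi,v):=F\big(t,\xi+tv-Q\sin(t-1)\cE(v),v\big).
\]
Along a characteristic let $\xi_s:=X_s-sV_s+Q\sin(s-1)\cE(V_s)$. Then $G(s,\xi_s,V_s)$ is constant in $s$.

{\bf Step 1.} Let $t\le t'\le2t$. By \eqref{g1}, $|V_{t'}-V_t|\lesssim\ep/t$, and so $|\xi_{t'}-\xi_t|\lesssim\ep$. We claim that also
\begin{equation}\label{dxi}
|\xi_{t'}-\xi_t|\lesssim\ep\big(U^2t^{-1+2\gamma}+\ip{\xi_t}t^{-1}+t^{-\nu+\gamma}\big),\qquad U=\ip{V_t}.
\end{equation}
To see this, let $c(s):=sa_0(s,X_s)$ and $\xi_s^*:=X_s-sV_s+\sin(s-1)c(s)$. Then
\[
\dot\xi_s^*=-sE_1(X_s)+\sin(s-1)\dot c(s).
\]
By Lemma \ref{a0lem}, $|\dot c|\lesssim\ep U/s$ and $|\ddot c|\lesssim\ep U^2/s^2$. We integrate both terms by parts, using \eqref{adm} for the first. This gives $|\xi^*_{t'}-\xi^*_t|\lesssim\ep U^2t^{-1+2\gamma}$. Since $\cE$ is bounded and Lipschitz, for $s\in[t,t']$ we have
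\[
|c(s)-Q\cE(V_s)|\lesssim\int|\rho_0(y)|\min\Big(1,\frac{|y|}{s}\Big)dy+\ep\Big|\frac{X_s}{s}-V_s\Big|\lesssim\ep\big(t^{-\nu+\gamma}+\ip{\xi_t}t^{-1}\big).
\]
The claim \eqref{dxi} follows.

{\bf Step 2.} The bounds \eqref{classS} for $J_1$ and for $e\cdot\nabla_xX_s-e$ show that
\[
|\Gamma F|\lesssim L_1^CU^{-4},\qquad |\nabla_xF|\lesssim\ep L_1^CU^{-4}m_1^{-1}.
\]
For every $s\in[1,t]$ we have $x-tv=X_s-J_0(s)-sv$. Hence $\ip{\xi}\lesssim Um_1+L_1$, where $\xi=x-tv+Q\sin(t-1)\cE(v)$. Therefore
\[
|\nabla_vG|\lesssim L_1^C,\qquad |\nabla_\xi G|\lesssim L_1^CU^{-3}\ip{\xi}^{-1}.
\]
Since $G(t',\xi_{t'},V_{t'})=G(t,\xi_t,V_t)$, Step 1 gives
\[
\|G(t')-G(t)\|_{L^\infty}\lesssim\ep t^{-\nu+3\gamma}.
\]
We sum over dyadic times and let $f_\infty:=\lim G(t)-\mu$. This proves (ii). The return to the original time variable only replaces $\xi$ by $\xi+v$.

We also have $|f|\lesssim\ep U^{-4}/m_1$. So $G(t,\xi,v)-\mu(v)\to0$ as $|\xi|\to\infty$, for fixed $t$ and $v$. By uniform convergence the same is true of $f_\infty$.

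\subsection{Linear scattering and neutrality}
If $Q=0$ then $f(t,x+tv,v)$ converges, by (ii). Assume now that it converges pointwise and that $Q\ne0$. By (ii), $f_\infty(x+Q\sin(t-1)\cE(v),v)$ converges as $t\to\infty$. So $f_\infty(\cdot,v)$ is constant along lines parallel to $\cE(v)$. It vanishes at infinity and is continuous, hence $f_\infty\equiv0$. By \eqref{g1}, $V_s$ has a limit $V_\infty$ along every characteristic, and we conclude that
\begin{equation}\label{zero}
\mu(V_1)+f_0(X_1,V_1)=\mu(V_\infty).
\end{equation}

Fix a unit vector $e$ and a large $s_0$ with $\cos(s_0-1)=0$. Consider the characteristic with
\[
X_1=(1-s_0)\Lambda e,\qquad V_1=\Lambda e,
\]
and let $\Lambda\to\infty$. By \eqref{g3}, for fixed $s_0$ and $s\in[1,2s_0]$,
\[
|V_s-\Lambda e|+|X_s-(s-s_0)\Lambda e|=O(\Lambda^{-3/4}).
\]
For $s\ge2s_0$ we have $R_s\gtrsim\Lambda s_0$. So $|V_\infty-V_{2s_0}|\lesssim1/(\Lambda s_0)$, by \eqref{g1}.

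Now $f_0(X_1,V_1)=O(\Lambda^{-6})$, while $|\nabla\mu|\approx\Lambda^{-4}$ near $V_1$. Thus \eqref{zero} gives $|V_\infty|-|V_1|=O(\Lambda^{-2})$. Since $V_\infty-V_1=O(\Lambda^{-3/4})$, it follows that $\Lambda e\cdot(V_\infty-V_1)\to0$. Therefore
\begin{equation}\label{kick}
\limsup_{\Lambda\to\infty}\Big|\Lambda\int_1^{2s_0}e\cdot E(X_s)\,ds\Big|\lesssim s_0^{-1}.
\end{equation}

We compute this integral. We have $|E-\cos(s-1)a_*|\lesssim R^{-1-\alpha}$, and $R_s\gtrsim s_0$ for large $\Lambda$. By \eqref{g2}, this part of the field contributes $O(s_0^{-\alpha})$. In the remaining part we may replace $X_s$ by $(s-s_0)\Lambda e$, with an error $O(\Lambda^{-3/4})$, again by \eqref{g2}. Moreover $\cos(s-1)=\pm\sin(s-s_0)$, and
\[
\Lambda e\cdot a_*\big(s,(s-s_0)\Lambda e\big)=\frac{Q}{2\pi(s-s_0)}\Big(1-\big\langle\Lambda(s-s_0)/s\big\rangle^{-1}\Big).
\]
By dominated convergence, \eqref{kick} gives
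\[
\frac{|Q|}{2\pi}\Big|\int_1^{2s_0}\frac{\sin(s-s_0)}{s-s_0}\,ds\Big|\lesssim s_0^{-\alpha}.
\]
The left-hand side tends to $|Q|/2$ as $s_0\to\infty$. This contradicts $Q\ne0$ and proves (iii). \qed

\section{Proof of Theorem \ref{main3}}\label{proof2}

In this section $d=3$, the data are given at $t=0$, and $\delta_0:=10^{-4}$. Let $P_k$ be the usual Littlewood-Paley projections. For the characteristic that passes through $(y+tv,v)$ at time $t$, write
\[
X_s=y+sv+Y_s,\qquad V_s=v+W_s .
\]
We use the following bounds from \cite[Lemmas 3.1 and 3.8, and Section 8]{IPWW}, numbered as in the first arXiv version:
\begin{gather}
\|P_k\rho(t)\|_{L^1}+\ip{t}^3\|P_k\rho(t)\|_{L^\infty}\lesssim\ep_0\min\big(\ip{t}^{\delta_0},2^{-k}\ip{t}^{-1+2\delta_0}\big),\label{S1}\\
\begin{gathered}
|Y_s|\lesssim\ep_0\min\big(\ip{v}\ip{s}^{-1+2\delta_0},\ip{s}^{-1/6}\big),\qquad |\nabla_yY_s|\lesssim\ep_0,\\
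|W_s|\lesssim\ep_0\min\big(\ip{v}\ip{s}^{-2+2\delta_0},1\big).
\end{gathered}\label{S2}
\end{gather}
We may assume that $t\ge2$. Let $r:=1+\delta_0$ and $1/q:=1/r-1/3$, so that $q>3/2$. We write $A\preceq B$ if $A\lesssim\ep_0t^{50\delta_0}B$. By \eqref{S1} and Bernstein's inequality,
\begin{equation}\label{S3}
\|\nabla E(s)\|_{L^r}\lesssim\ep_0\ip{s}^{2\delta_0},\qquad \|E(s)\|_{L^p}\lesssim\ep_0\ip{s}^{-2+3/p+2\delta_0}\quad(q\le p\le\infty).
\end{equation}

{\bf Step 1: bounds on $h$.} Define $h$, $M_0$ and $M_1$ as in Section \ref{setup}, with initial time $0$. Then
\begin{align*}
h(t,y+tv,v)={}&f_0(y+Y_0,v+W_0)\\
&+\int_0^t\big[E(s,y+sv)\cdot\nabla\mu(v)-E(s,y+sv+Y_s)\cdot\nabla\mu(v+W_s)\big]ds .
\end{align*}
The maps $y\mapsto y+\theta Y_s$, $0\le\theta\le1$, are diffeomorphisms with Jacobian close to $1$. Hence
\begin{align*}
\|h(t,\cdot,v)\|_{L^r}\lesssim\ep_0\ip{v}^{-4.5}+\int_0^t\big[&\ip{v}^{-5}\|\nabla E(s)\|_{L^r}\|Y_s\|_{L^\infty_y}\\
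&+\ip{v}^{-6}\|E(s)\|_{L^q}\|W_s\|_{L^3_y}\big]ds .
\end{align*}
By \eqref{S2}, $|Y_s|\lesssim\ip{v}^{1/2}\ip{s}^{-7/12+\delta_0}$. By \eqref{S3},
\[
\|W_s\|_{L^q_y}\lesssim\int_s^t\|E(\tau)\|_{L^q}\,d\tau\lesssim t^{1+2\delta_0}.
\]
Interpolation with \eqref{S2} gives $\|W_s\|_{L^3_y}\lesssim\ip{v}^{1/2}\ip{s}^{-1}t^{1/2+10\delta_0}$. The same argument applies at all earlier times. Therefore
\begin{equation}\label{h3}
\sup_{s\le t}\|h(s,\cdot,v)\|_{L^r}\preceq\ip{v}^{-4.5}t^{5/12}+\ip{v}^{-5.5}t^{1/2}.
\end{equation}

{\bf Step 2: low frequencies.} Let $K:=t^{-99/100}$, and let $\Pi$ be the multiplier with symbol $\varphi(\xi/K)$. The first two identities in \eqref{moments} give
\[
\rho(t)=\cos(t)e^{-t|\nabla|}\rho_0+\int_0^t\cos(t-s)e^{-(t-s)|\nabla|}\big(|\nabla|M_0-\dv M_1\big)(s)\,ds .
\]
So $\Pi\big(E(t)-\cos(t)e^{-t|\nabla|}\Ein\big)$ is a sum of Riesz transforms of the functions
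\[
\mathcal I_p:=\int_0^t\cos(t-s)e^{-(t-s)|\nabla|}\Pi\int p(v)h(s,\cdot,v)\,dv\,ds,\qquad p\in\{1,v^1,v^2,v^3\}.
\]
We split the velocity integral as $m^<+m^>$, using the cutoffs $\varphi(Kv)$ and $1-\varphi(Kv)$. Let $\Theta:=K^{1/2}t^{5/12}+Kt^{1/2}$. By \eqref{h3},
\[
\|m^>(s)\|_{L^r}\preceq\Theta,\qquad \|m^<(s)\|_{L^r}\preceq t^{1/2}.
\]
The equation for $h$ gives
\[
\p_sm^<=-\dv\int vp\,\varphi(Kv)h\,dv+E\cdot\int\nabla_v\big(p\,\varphi(Kv)\big)f\,dv .
\]
After applying $\Pi$, the first term is $\preceq\Theta$ in $L^r$, by \eqref{h3}. The second term is bounded by a constant times
\[
|E\rho|+|E|\int_{|v|\ge1/K}|f|\,dv .
\]
By \eqref{S3}, $\|E\rho\|_{L^r}\lesssim\ep_0\ip{s}^{-2+4\delta_0}$, which is integrable in $s$. In the last integral we write $f=h-\nabla\mu\cdot\overline W$. We use \eqref{h3} for $h$, and $\|E\|_{L^q}\|\overline W\|_{L^3_x}\preceq1$ for the other term. This shows that the last term is $\preceq\Theta$ in $L^r$.

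We estimate the contribution of $m^>$ directly, and we integrate by parts in $s$ in that of $m^<$. The boundary terms are $\preceq t^{1/2}$. The term in which the derivative falls on the semigroup is $\preceq tKt^{1/2}$. Since $tK\ge1$, we obtain $\|\mathcal I_p\|_{L^r}\preceq t\Theta$. By Bernstein's inequality,
\[
\big\|\Pi\big(E(t)-\cos(t)e^{-t|\nabla|}\Ein\big)\big\|_{L^\infty}\preceq K^{3/r}t\Theta\lesssim t^{-2.04}.
\]

{\bf Step 3: high frequencies.} By \eqref{S1},
\[
\|(1-\Pi)E(t)\|_{L^\infty}\lesssim\ep_0K^{-2}t^{-4+2\delta_0}=\ep_0t^{-2.02+2\delta_0}.
\]
Since $tK=t^{1/100}$, the function $(1-\Pi)e^{-t|\nabla|}\Ein$ decays faster than any power of $t$. Together with Step 2, this proves the main estimate of Theorem \ref{main3}. The other two assertions follow from the identity $e^{-t|\nabla|}\Ein=\rho_0*[t^{-2}\cE(\cdot/t)]$, because $\rho_0\in L^1$ and $\cE$ is bounded and uniformly continuous. \qed

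\end{document}
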